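\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hhat}{\widehat h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Collision of orbits]{Collision of orbits for arbitrary families of rational maps}
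\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P15; Secondary 37P30, 11G35}
\keywords{families of rational maps; unlikely intersections; collision of orbits}

\begin{abstract}
Let $f$ be a family of rational maps of degree $d\ge2$ parameterized by a complex curve, and let $\alpha_1,\dots,\alpha_r,\beta$ be marked points. We determine exactly when there are infinitely many parameters at which $\beta$ lies in the orbit of every $\alpha_i$. The family is arbitrary: it may have symmetries, be isotrivial, or consist of power, Chebyshev or Latt\`es maps. For these last three kinds of maps, one implication uses the Riemann hypothesis for Dedekind zeta functions. We also give a criterion for the Zariski density of collisions in non-degenerate, non-exceptional families with any number of parameters. These results extend a theorem of Ghioca and Shadgar on polynomials.
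\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Let $B$ be an irreducible complex quasi-projective variety with function field $K$. A \emph{family} is a rational map $f\in\Kbar(z)$ of degree $d\ge2$, and a \emph{marked point} is an element of $\PP^1(\Kbar)$. We freely replace $B$ by a dense open subset of a finite cover, so that any finite collection of objects is defined over $K$ and specializes well at every $\l\in B(\C)$. The word \emph{dense} refers to the Zariski topology; on a curve it means infinite.

We write $O_f(\alpha)=\{f^n(\alpha):n\ge1\}$, and $\Phi=(f,\dots,f)$ on any power of $\PP^1$. Unless a parameter is mentioned, ``periodic'' and ``preperiodic'' refer to the dynamics over $\Kbar$. For \emph{starting points} $\alpha_1,\dots,\alpha_r$ and a \emph{target} $\beta$, the \emph{collision set} is
\[
C_f=C_f(\alpha_1,\dots,\alpha_r;\beta)=\{\l\in B(\C):\ \beta(\l)\in O_{f_\l}(\alpha_i(\l))\text{ for every }i\}.
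\]
For $\l\in C_f$, integers $m_i\ge1$ with $f_\l^{m_i}(\alpha_i(\l))=\beta(\l)$ are called \emph{hitting times}.

When $B$ is a curve, a marked point is \emph{active} if its canonical height $\hhat_f$ over the function field is positive. If $\alpha$ is neither active nor preperiodic, then $f$ and $\alpha$ become constant after a conjugation \cite[Corollary~1.8]{Bak09}. For constant $f$, the active points are the nonconstant ones.

We call $f$ \emph{exceptional} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to $\pm C_d$, where $C_d$ is the Chebyshev polynomial. In that case we fix a presentation
\begin{equation}\label{eq:exc}
f\circ\pi=\pi\circ\delta,\qquad \pi:E\longrightarrow E/\Gamma\subseteq\PP^1.
\end{equation}
Here $E$ is $\Gm$ or an elliptic curve over $\Kbar$, written additively, $\delta\in\End(E)$, and $\Gamma$ is a finite group of automorphisms of the curve $E$ commuting with $\delta$. (See \cite{Mil06}; we put the origin at a fixed point of the lift of $f$.) Finally, GRH denotes the Riemann hypothesis for Dedekind zeta functions.

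\subsection{Unlikely intersections and collisions}
For given hitting times, each starting point imposes one equation on $\l$. On a curve, two starting points should therefore collide at the target only finitely often, unless they are tied together by the dynamics. The model for such statements is the work of Baker and DeMarco \cite{BD11,BD13} on simultaneously preperiodic points, which was inspired by Masser and Zannier \cite{MZ10}. Ji and Xie \cite{JX26} have recently solved that problem for all non-exceptional rational maps.

Collisions have been studied for Drinfeld modules \cite{Ghi24}, for polynomials in positive characteristic \cite{AG26,LN26}, and on elliptic surfaces \cite{GS26c}. The closest result to ours is due to Ghioca and Shadgar \cite[Theorem~1.3.1]{GS26a}. They take a monic centered polynomial $f\in\Qbar[t][z]$, two starting points and a target in $\Qbar[t]$, and characterize when $C_f$ is infinite. Besides non-degeneracy conditions, they assume that $f(0)\ne0$ and that $f$ is not conjugate to $\pm C_d$. This excludes linear symmetries and exceptional maps. Their examples \cite[Section~2]{GS26a} show that the criterion breaks down in the excluded cases, and they leave open what should replace it. In \cite{GS26b} they prove that collisions of $k+1$ distinct constant points at a constant target are not dense in a particular $k$-parameter family of polynomials.

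\subsection{Our main results}
A starting point whose orbit contains $\beta$ imposes no condition and can be deleted. So we always assume that $r\ge1$ and
\begin{equation}\label{eq:standing}
\beta\notin O_f(\alpha_i)\quad\text{for }i=1,\dots,r.
\end{equation}

\begin{theorem}\label{thm:main}
Let $B$ be a complex curve, let $f$ be any family of rational maps of degree $d\ge2$, and let $\alpha_1,\dots,\alpha_r,\beta$ be marked points satisfying \eqref{eq:standing}. If $C_f$ is infinite, then
\begin{itemize}
\item[(N)] no $\alpha_i$ is preperiodic, the backward orbit of $\beta$ is infinite, and for each $i$ at least one of $\alpha_i$ and $\beta$ is active,
\end{itemize}
and one of the following conditions holds.
\begin{itemize}
\item[(R1)] Some irreducible $\Phi$-periodic curve in $(\PP^1)^r_{\Kbar}$ contains both $(\beta,\dots,\beta)$ and a point of $O_f(\alpha_1)\times\dots\times O_f(\alpha_r)$.
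\item[(R2)] The map $f$ is not exceptional, and there are nonconstant $\pi,g\in\Kbar(z)$ and a marked point $y$ such that $\pi\circ g^k=f^l\circ\pi$ for some $k,l\ge1$, $\pi(y)=\beta$, and $\pi(O_g(y))$ meets every $O_f(\alpha_i)$.
\item[(R3)] The map $f$ is exceptional and, in the notation of \eqref{eq:exc}, there are $y,P\in E(\Kbar)$ with $y$ periodic under $\delta$, and nonzero $u_0,\dots,u_r\in\End(E)$, such that
\[
\pi(y+u_0P)=\beta,\qquad \pi(y+u_iP)\in O_f(\alpha_i)\quad(1\le i\le r),
\]
and $u_1/u_0,\dots,u_r/u_0$ generate a torsion-free subgroup of $(\End(E)\otimes\Q)^*$.
\end{itemize}
Conversely, $C_f$ is infinite if \textup{(N)} holds together with \textup{(R1)} or \textup{(R2)}. Under GRH, it is also infinite if \textup{(N)} and \textup{(R3)} hold.
\end{theorem}

\begin{remark}\label{rem:main}
GRH is used only in the last sentence of the theorem. A proof of GRH has been announced in \cite{OAI26}. We have not checked it, and so we keep the dependence visible.

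If $\beta$ is not preperiodic, then the curve in (R1) meets the diagonal in an infinite set, and (R1) just says that the orbits $O_f(\alpha_i)$ have a common point.
\end{remark}

For polynomials the criterion takes a simpler form.

\begin{corollary}\label{cor:poly}
In Theorem~\ref{thm:main}, let $f$ be a non-exceptional polynomial and assume \textup{(N)}. Then $C_f$ is infinite if and only if one of the following holds.
\begin{itemize}
\item[(i)] There are $c\in\Kbar$ and nonconstant polynomials $\rho_1,\dots,\rho_r$ commuting with an iterate of $f$, such that $\rho_i(\beta)=\beta$ and $\rho_i(c)\in O_f(\alpha_i)$ for every $i$.
\item[(ii)] There is a polynomial $g$ having a common iterate with $f$, such that $O_g(\beta)$ meets every $O_f(\alpha_i)$.
\end{itemize}
\end{corollary}

Our second theorem allows any number of parameters. Write $T_{f,\alpha}=\lim d^{-n}(f^n(\alpha))^*\omega$ for the bifurcation current of $\alpha$, where $\omega$ is the Fubini--Study form.

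\begin{theorem}\label{thm:higher}
Let $B$ have dimension $e\le r$, let $f$ be non-exceptional, and let $B,f,\alpha_i,\beta$ be defined over $\Qbar$. Assume \eqref{eq:standing}, that no $\alpha_i$ is preperiodic, that the backward orbit of $\beta$ is infinite, and that
\begin{equation}\label{eq:nondeg}
T_{f,\alpha_1}\wedge\dots\wedge T_{f,\alpha_e}\ne0.
\end{equation}
Then $C_f$ is dense in $B$ if and only if one of the following holds.
\begin{itemize}
\item[(R1$_e$)] Some irreducible $\Phi$-periodic subvariety of $(\PP^1)^r_{\Kbar}$ of dimension $e$ contains both $(\beta,\dots,\beta)$ and a point of $O_f(\alpha_1)\times\dots\times O_f(\alpha_r)$.
\item[(R2$_e$)] There are $\pi,g$ as in \textup{(R2)} and marked points $y_1,\dots,y_e$ such that $\pi(y_1)=\beta$ and every $O_f(\alpha_i)$ meets one of the sets $\pi(O_g(y_j))$.
\end{itemize}
\end{theorem}

Condition \eqref{eq:nondeg} is the analogue of activity, and \cite[Theorem~1.3]{JX26} gives an algebraic test for it. Unlike Theorem~\ref{thm:main}, this result is not a complete classification: we do not treat exceptional or degenerate families over a base of dimension $e\ge2$.

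\subsection{Connections with Artin's conjecture}
Take $f=z^d$, $\alpha_i=t^{w_i}$ and $\beta=t^{w_0}$ with nonzero integers $w_i$. Then $C_f$ is infinite exactly when the integers
\[
\gcd(d^{m_1}w_1-w_0,\dots,d^{m_r}w_r-w_0),\qquad m_1,\dots,m_r\ge1,
\]
are unbounded. As observed in \cite[Section~2.3]{GS26a}, this is a question about the subgroup generated by $d$ modulo an integer, close to Artin's conjecture on primitive roots. Some input of that kind is therefore unavoidable in (R3). Ours is Proposition~\ref{prop:artin}, which belongs to a family of results known under GRH \cite{Hoo67,Len77,Jar21}. In particular, an obstruction coming from roots of unity already appears in J\"arviniemi's solution of the Schinzel--W\'ojcik problem \cite{Jar21}.

\subsection{Strategy of proof and outline of the paper}
Section~\ref{sec:examples} contains examples and Section~\ref{sec:setup} collects the results that we quote. The converse implication in Theorem~\ref{thm:main} is proved in Section~\ref{sec:converse}.

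The direct implication has two parts. In Section~\ref{sec:heights} we show that the starting points are dynamically related. Over $\Qbar$ this follows from the small-height argument of \cite{GS26a}, combined with \cite{JX26} and its counterparts for algebraic groups. We pass to $\C$ by induction on the transcendence degree, a device also used in \cite[Section~10]{GH26}.

Section~\ref{sec:direct} contains the main new step, which decides which relations produce collisions. The maps commuting with an iterate of a non-exceptional $f$ generate a virtually cyclic group, by a theorem of Pakovich. At a collision parameter, all the relations give elements of this group that fix the target. For almost every parameter the stabilizer of the target is torsion-free, hence cyclic, and its generator supplies the single map $g$ in (R2). For exceptional maps, the same torsion-freeness gives (R3). Section~\ref{sec:higher} proves Theorem~\ref{thm:higher}.

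\section{Examples and comments on Theorem~\ref{thm:main}}\label{sec:examples}

\subsection{Families with symmetries}

\begin{example}
Let $p(z)=z^3+tz$, $f=p^2$ and $\beta=2$. The polynomials commuting with an iterate of $f$ are the maps $\pm p^n$ (see \cite[Proposition~3.3.2]{GS26a}), and the points $\pm p^n(2)$ are pairwise distinct.

For $(\alpha_1,\alpha_2)=(-2,p^2(2))$, condition (ii) of Corollary~\ref{cor:poly} holds with $g=-p^2$, so $C_f$ is infinite. For $(\alpha_1,\alpha_2)=(-2,p(2))$ the two orbits are disjoint, so (i) fails. If $g=\pm p^j$ and $O_g(2)$ meets $O_f(p(2))$, then $j$ is odd and the sign is $+$. But then $O_g(2)$ misses $O_f(-2)$, so (ii) fails as well.

This explains the opposite behavior of Examples~2.2.2 and~2.2.3 in \cite{GS26a}. Modulo $f$, the relations generate a cyclic group in the first case and $(\Z/2\Z)^2$ in the second.
\end{example}

\begin{example}
Let $f=t(z+1/z)$, $\alpha_1=1$, $\alpha_2=-1$ and $\beta=0$. The two orbits are disjoint and $\beta$ is strictly preperiodic. Nevertheless $C_f$ is infinite, since (R1) holds for the curve $x_2=-x_1$.
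\end{example}

\subsection{Exceptional families}

\begin{example}
Let $f=z^d$, $\alpha_i=t^{w_i}$ and $\beta=t^{w_0}$. If all $w_i$ are positive, then (R3) holds with $y$ the identity, $P=t$, $u_0=w_0$ and $u_i=dw_i$. The same is true for $f=C_d$, $\alpha_i=C_{w_i}(t)$ and $\beta=C_{w_0}(t)$, with $t=P+P^{-1}$. So under GRH the collision sets in \cite[Examples~2.3.1 and~2.3.2]{GS26a} are infinite.

On the other hand, let $d=4$ and $(w_0,w_1,w_2)=(1,-1,2)$. The ratios $u_i/u_0$ are necessarily of the form $-4^m$ and $2\cdot4^n$, and these generate a group containing $-1$. Hence $C_f$ is finite, although all three points are dynamically related.
\end{example}

\section{Technical setup and known results}\label{sec:setup}

In this section $B$ has arbitrary dimension. By \eqref{eq:standing}, each equation $f^m(\alpha_i)=\beta$ defines a proper closed subset of $B$. So after removing a proper closed subset we may assume that all hitting times exceed any given bound. We use this without further comment.

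\subsection{Related points}
Two marked points are \emph{related} if the $\Phi$-orbit of the pair is not dense in $(\PP^1)^2_{\Kbar}$. The closure of an infinite $\Phi$-orbit consists of a finite set and of irreducible components that $\Phi$ permutes cyclically. It follows that being related is an equivalence relation on non-preperiodic points, and that it is unaffected by replacing a point by an iterate. It also follows that if $\gamma=(\gamma_1,\dots,\gamma_s)$ consists of pairwise related non-preperiodic points, then there are an irreducible curve $Z\subseteq(\PP^1)^s$ and $n,N\ge1$ such that
\begin{equation}\label{eq:Z}
\Phi^n(\gamma)\in Z=\Phi^N(Z),\quad\text{and each coordinate is nonconstant on }Z.
\end{equation}

Over $\Qbar$, we write $\hhat_\l$ for the canonical height of $f_\l$.

\begin{theorem}\label{thm:MM}
Let $\dim B=e\ge1$ and let $\gamma_0,\dots,\gamma_e$ be marked points. Assume one of the following.
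\begin{itemize}
\item[(a)] The set of $\l$ at which all $\gamma_j(\l)$ are preperiodic is dense.
\item[(b)] Everything is defined over $\Qbar$, either $f$ is non-exceptional or $e=1$, and for every $\varepsilon>0$ the set of $\l\in B(\Qbar)$ with $\sum_j\hhat_\l(\gamma_j(\l))<\varepsilon$ is dense.
\end{itemize}
Then the $\Phi$-orbit of $(\gamma_0,\dots,\gamma_e)$ is not dense in $(\PP^1)^{e+1}$.
\end{theorem}

For non-exceptional $f$ this is \cite[Theorem~1.4]{JX26}, applied to the graph of $(\gamma_0,\dots,\gamma_e)$, whose geometric rank is at most $e$. For exceptional $f$, the conclusion says that lifts of the $\gamma_j$ to $E$ are linearly dependent over $\End(E)$. Case (a) is then \cite{Lau84} for $\Gm$ and \cite[Theorem~1.1]{GH26} for elliptic curves. Case (b) is \cite{Zha95} for $\Gm$, \cite{Zha98} for constant elliptic curves, and \cite[Theorem~1.4]{DM20} for the others.

We also use the following fact \cite[Proposition~2.21 and Remark~2.31]{MS14}: if $f$ is non-exceptional and a tuple of at least two marked points has non-dense $\Phi$-orbit, then two of its coordinates are related.

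\subsection{Maps commuting with an iterate}
Let $\cC(A)$ be the monoid of nonconstant rational maps over $\Kbar$ that commute with $A$. As $\Kbar$ is isomorphic to $\C$, the following results apply to $f$. They involve the class of \emph{generalized Latt\`es maps}. It contains the exceptional maps, and we will not need its definition.

\begin{theorem}[Pakovich; Medvedev--Scanlon]\label{thm:Pak}
Let $f$ be non-exceptional and let $A$ be an iterate of $f$.
\begin{itemize}
\item[(a)] There are $X_1,\dots,X_s\in\cC(A)$ such that every element of $\cC(A)$ equals $X_jA^n$ for some $j$ and some $n\ge0$ \cite[Theorem~1.2]{Pak20}.
\item[(b)] There are a Galois covering $\pi:\PP^1\to\PP^1$ with group $\Gamma$, a map $\tilde f$ that is not a generalized Latt\`es map, and an automorphism $\varphi$ of $\Gamma$, such that $f\circ\pi=\pi\circ\tilde f$ and $\tilde f\circ\gamma=\varphi(\gamma)\circ\tilde f$ for $\gamma\in\Gamma$ \cite[Section~2.3 and Theorem~4.15]{Pak23}.
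\item[(c)] Let $Z\subset(\PP^1)^2$ be an irreducible $(A,A)$-invariant curve on which both coordinates are nonconstant. If $f$ is not a generalized Latt\`es map, then $Z$ is parameterized by a pair $U_1,U_2\in\cC(A)$ \cite[Theorem~1.2]{Pak23}. If $f$ is a polynomial, then $Z$ is the graph, over one of the two coordinates, of a polynomial in $\cC(A)$ \cite[Theorem~6.24]{MS14}.
\end{itemize}
\end{theorem}

The finite quotient $G/\langle A\rangle$ in the next lemma is the group studied in \cite{Pak21}.

\begin{lemma}\label{lem:G}
In this setting, every $X\in\cC(A)$ satisfies $X^k=A^n$ for some $k\ge1$ and $n\ge0$. The monoid $\cC(A)$ embeds in a group $G=\{A^{-n}X:n\ge0,\ X\in\cC(A)\}$. The homomorphism $\deg:G\to\Q_{>0}$ has finite kernel and infinite cyclic image.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Pak}(a), there are $p>q$ with $X^p=X_jA^{n'}$ and $X^q=X_jA^{n''}$ for the same $j$. Comparing degrees gives $n'\ge n''$, so $X^p=A^{n'-n''}X^q$. Nonconstant rational maps are surjective and can be cancelled on the right, so $X^{p-q}=A^{n'-n''}$. Hence inverting the central element $A$ gives a group $G$ containing $\cC(A)$. By Theorem~\ref{thm:Pak}(a), $\langle A\rangle$ has finite index in $G$. Since $\deg$ is injective on $\langle A\rangle$ and $\Q_{>0}$ is torsion-free, the last assertion follows.
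\end{proof}

\begin{lemma}\label{lem:star}
Let $f$ be a non-exceptional polynomial, or a map that is not a generalized Latt\`es map. If $\gamma,\gamma'$ are related and not preperiodic, then $\rho(\gamma)\in O_f(\gamma')$ for some nonconstant $\rho$ commuting with an iterate of $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z} and Theorem~\ref{thm:Pak}(c), we have $f^n(\gamma)=U_1(c)$ and $f^n(\gamma')=U_2(c)$ for some marked point $c$, where $U_1,U_2\in\cC(A)$ and $A=f^N$. Write $U_1^k=A^s$ and put $\rho=U_2U_1^{k-1}f^n$. Then $\rho(\gamma)=A^sf^n(\gamma')$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $(\pi,\tilde f)$ be as in Theorem~\ref{thm:Pak}(b), or let $\pi$ be as in \eqref{eq:exc} and $\tilde f=\delta$. Suppose that $C_f$ is dense and that $\alpha_1,\dots,\alpha_r,\beta$ are not preperiodic. Then these points have lifts under $\pi$ for which $C_{\tilde f}(\tilde\alpha_1,\dots,\tilde\alpha_r;\tilde\beta)$ is dense.
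\end{lemma}

\begin{proof}
Points outside the image of $\pi$ are periodic, so lifts exist. Fix $\tilde\beta$. In both cases $\tilde f$ maps each $\Gamma$-orbit onto a $\Gamma$-orbit. So for each $\l\in C_f$ and each $i$, some lift $\tilde\alpha_i$ satisfies $\tilde f_\l^{m_i}(\tilde\alpha_i(\l))=\tilde\beta(\l)$. There are only finitely many choices of lifts, and one of them serves a dense set of $\l$.
\end{proof}

\section{The converse implication in Theorem~\ref{thm:main}}\label{sec:converse}

In this section $B$ is a curve and (N) holds.

\subsection{One orbit and one target}
A rational function on $B$ that omits $0$, $1$ and $\infty$ has degree bounded in terms of $B$, by the Riemann--Hurwitz formula. After a change of coordinate, this gives:
\begin{equation}\label{eq:RH}
\text{the points of $\PP^1(K)$ avoiding three given sections on $B$ have bounded height.}
\end{equation}
The next lemma extends \cite[Proposition~4.0.2]{GS26a}; compare \cite{DeM16}. It does not use (N).

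\begin{lemma}\label{lem:hit}
Let $Y$ be a smooth projective curve over $\Kbar$ with an endomorphism $\phi$, and let $\pi:Y\to\PP^1$ be nonconstant with $\pi\circ\phi=f^l\circ\pi$, $l\ge1$. Let $x,y\in Y(\Kbar)$. If $\pi(x)$ is active and $\pi(y)$ has infinite backward orbit, then $y(\l)\in O_{\phi_\l}(x(\l))$ for infinitely many $\l$.
\end{lemma}

\begin{proof}
Since $\deg\phi=d^l$, the genus of $Y$ is $0$ or $1$. We claim that for some $n$, the set $\phi^{-n}(y)$ contains three full fibers of a nonconstant map $\psi:Y\to\PP^1$.

In genus $0$, let $\psi$ be an isomorphism. The backward orbit of $y$ is infinite: otherwise $y$ would be a totally ramified fixed point of $\phi^2$, and $\pi(y)$ would be one for $f^{2l}$. So $\phi^{-n}(y)$ has at least three points for large $n$. In genus $1$, take $n$ large and put the origin in $\phi^{-n}(y)$. This set is then a subgroup of order $d^{ln}$, and we let $\psi$ be the quotient by $\pm1$.

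If the lemma fails, remove the finitely many solutions $\l$ from $B$. Then the points $\psi(\phi^m(x))$, $m\ge1$, avoid three sections, and have bounded height by \eqref{eq:RH}. Heights on $Y$ defined by $\psi$ and by $\pi$ are comparable, so the points $\pi(\phi^m(x))=f^{lm}(\pi(x))$ have bounded height too. This contradicts the activity of $\pi(x)$.
\end{proof}

\subsection{Conditions (R1) and (R2)}

\begin{lemma}\label{lem:R1}
If \textup{(R1)} holds, then $C_f$ is infinite.
\end{lemma}

\begin{proof}
Let $Z=\Phi^N(Z)$ be the given curve. No coordinate is constant on $Z$, as no $\alpha_i$ is preperiodic. Suppose that some $\alpha_i$ is active. Apply Lemma~\ref{lem:hit} to the normalization of $Z$, the lift of $\Phi^N$ and the $i$-th coordinate, where $x$ and $y$ lie above the given point of $\prod O_f(\alpha_i)$ and above $(\beta,\dots,\beta)$. All the resulting parameters belong to $C_f$.

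If no $\alpha_i$ is active, we may assume that $f$ and the $\alpha_i$ are constant. Then $\beta$ is nonconstant by (N), so it is not preperiodic. By Remark~\ref{rem:main} the orbits $O_f(\alpha_i)$ have a common point $c$. The nonconstant function $\beta$ takes all but finitely many values in the infinite set $O_f(c)$.
\end{proof}

The next proof uses the choice of a period coprime to $k$, as in \cite[Section~4.2]{GS26a}.

\begin{lemma}\label{lem:R2}
If \textup{(R2)} holds, then $C_f$ is infinite.
\end{lemma}

\begin{proof}
We have $\hhat_f(\pi(x))=\deg\pi\cdot\hhat_g(x)$ for all $x$. So $\hhat_f(\alpha_i)$ and $\hhat_f(\beta)$ are positive multiples of $\hhat_g(y)$, which is then positive by (N). Lemma~\ref{lem:hit}, with $\phi=g^k$ and $x=g(y)$, gives infinitely many $\l$ with $g_\l^{km+1}(y(\l))=y(\l)$ for some $m$. For such $\l$, the period of $y(\l)$ is coprime to $k$, so $g_\l^k$ acts transitively on its cycle. Thus $y(\l)$ lies in the $g_\l^k$-orbit of $g^n(y)(\l)$ for every $n$. Choose $n$ with $\pi(g^n(y))\in O_f(\alpha_i)$ and apply $\pi$. This gives $\beta(\l)\in O_{f_\l}(\alpha_i(\l))$.
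\end{proof}

\subsection{Condition (R3)}

\begin{proposition}\label{prop:artin}
Assume GRH. Let $F$ be a number field, let $V\subset F^*$ be a finitely generated torsion-free group, and let $\eta\in F^*$ have infinite order. Then for infinitely many primes $\fp$ of $F$, the reduction of $V$ modulo $\fp$ is contained in the group generated by $\eta$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_s$ be a basis of $V$. Let $S$ be a finite set of rational primes containing $2$, the primes ramified in $F$, and the primes below the support of the $v_i$. Put $M=\prod_{\ell\in S}\ell$.

By Kummer theory (see \cite[Theorem~1.1]{PS19}), the Galois group of $F(\mu_{M^\infty},V^{1/M^\infty})/F$ is an open subgroup of $\prod_{\ell\in S}\Z_\ell^s\rtimes\Z_\ell^*$. So it contains $\tau=(0,1+M^j)$ for some $j\ge1$. Let $F'=F(\mu_{M^{j+1}},V^{1/M^j})$, and suppose that the Frobenius of $\fp$ in $F'/F$ is conjugate to $\tau$. Then $N\fp-1=M^jw$ with $w$ coprime to $M$, and each $v_i$ is an $M^j$-th power modulo $\fp$. Hence $V$ reduces into the subgroup of order $w$. It suffices to find infinitely many such $\fp$ for which the index $i(\fp)$ of $\langle\eta\rangle$ modulo $\fp$ has no prime factor outside $S$.

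Let $Y$ be large. Impose the further conditions $N\fp\not\equiv1\pmod\ell$ for all primes $\ell\le Y$ outside $S$; then no such $\ell$ divides $i(\fp)$. Since $F'/\Q$ is unramified outside $S$, these conditions are independent of each other and of the Frobenius in $F'$. The primes satisfying all our conditions have density at least
\[
[F':F]^{-1}\prod_{2<\ell\le Y}\Bigl(1-\frac1{\ell-1}\Bigr)\gg\frac1{\log Y}.
\]
It remains to show that the primes for which $i(\fp)$ has a prime factor $\ell>Y$ have upper density $O(1/Y)$. This is Hooley's argument \cite{Hoo67}. We count primes of degree one and norm at most $X$, in three ranges of $\ell$.

If $\ell\mid i(\fp)$, then $\fp$ splits completely in $F(\mu_\ell,\eta^{1/\ell})$, whose degree is $\gg\ell^2$. Under GRH there are $O(X/(\ell^2\log X)+X^{1/2}\log X)$ such primes \cite[Th\'eor\`eme~4]{Ser81}. So the range $Y<\ell\le X^{1/2}/\log^2X$ contributes $O(X/(Y\log X)+X/\log^2X)$. The range $X^{1/2}/\log^2X<\ell\le X^{1/2}\log X$ contributes $O(X\log\log X/\log^2X)$, by the Brun--Titchmarsh inequality applied to $N\fp\equiv1\pmod\ell$. For larger $\ell$, the prime $\fp$ divides $\eta^n-1$ for some $n\le X^{1/2}/\log X$. As $\eta^n-1$ has $O(n)$ prime divisors, this range contributes $O(X/\log^2X)$.
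\end{proof}

\begin{lemma}\label{lem:R3}
Assume GRH. If \textup{(R3)} holds, then $C_f$ is infinite.
\end{lemma}

\begin{proof}
Let $\cO=\End(E)$ and $F=\cO\otimes\Q$, and let $N$ be the period of $y$. Apply Proposition~\ref{prop:artin} to $\eta=\delta^N$ and $V=\langle u_1/u_0,\dots,u_r/u_0\rangle$. We obtain an infinite set $\mathcal P$ of maximal ideals $\fp$ of $\cO$ such that $\delta^{Nn_i}u_i\equiv u_0\pmod\fp$ for some $n_1,\dots,n_r\ge1$. If $P(\l)$ is killed by some $\fp\in\mathcal P$, then
\[
\delta^{Nn_i}(y+u_iP)(\l)=(y+u_0P)(\l)\quad\text{for all }i,
\]
and so $\l\in C_f$. We show that there are infinitely many such $\l$.

As $y$ is torsion, $\hhat_f(\alpha_i)$ and $\hhat_f(\beta)$ are positive multiples of the canonical height of $P$. So this height is positive, by (N). If $E$ is constant, then $P$ is a nonconstant map $B\to E$, and it takes all but finitely many values in the infinite set $\bigcup_{\fp\in\mathcal P}E[\fp]$. Otherwise $E$ is a non-isotrivial elliptic curve and $\cO=\Z$. Write $P=2P'$, and suppose that only finitely many $\l$ occur. After removing them from $B$, the points $pP'$ with $(p)\in\mathcal P$ avoid $E[2]$. Their images in $E/\{\pm1\}$ then have bounded height by \eqref{eq:RH}, a contradiction.
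\end{proof}

Lemmas~\ref{lem:R1}, \ref{lem:R2} and~\ref{lem:R3} prove the converse implication.

\section{Heights}\label{sec:heights}

\subsection{Points of small height}
The following argument is that of \cite[Section~5.4]{GS26a} and \cite{GS26b}.

\begin{lemma}\label{lem:small}
Let everything be defined over $\Qbar$, with $B$ of any dimension. Let $h_B\ge0$ be an ample height on $B$, and put $H(\l)=\sum_i\hhat_\l(\alpha_i(\l))$. Suppose that $h_B\ll H+1$ on a dense open set. If $C_f$ is dense, then $\{\l\in B(\Qbar):H(\l)<\varepsilon\}$ is dense for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
The set $C_f$ is a union of subvarieties defined over $\Qbar$, so its algebraic points are dense. By \cite[Theorem~3.1]{CS93}, we have $\hhat_\l(\beta(\l))\ll h_B(\l)+1\ll H(\l)+1$ on a dense open set. If all hitting times at $\l$ are at least $m$, then
\[
H(\l)\le rd^{-m}\hhat_\l(\beta(\l))\le c\,d^{-m}(H(\l)+1),
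\]
with $c$ independent of $\l$ and $m$. Hence $H(\l)\le2cd^{-m}$ for large $m$.
\end{proof}

\subsection{Active starting points are related}

\begin{proposition}\label{prop:related}
Let $B$ be a complex curve. If $\alpha_1,\alpha_2$ are active and $C_f(\alpha_1,\alpha_2;\beta)$ is infinite, then $\alpha_1$ and $\alpha_2$ are related.
\end{proposition}

\begin{proof}
The data are defined over an algebraically closed field $L\subset\C$ of finite transcendence degree over $\Q$. By \eqref{eq:standing}, all collision parameters lie in $B(L)$. We use induction on the transcendence degree.

Suppose that $L=\Qbar$. As $\alpha_1$ is active, \cite[Theorem~4.1]{CS93} gives $h_B(\l)\ll\hhat_\l(\alpha_1(\l))+1$. The conclusion follows from Lemma~\ref{lem:small} and Theorem~\ref{thm:MM}(b).

Now let $L_0\subset L$ be algebraically closed, with $L/L_0$ of transcendence degree one. Conjugate $f$ so that $\alpha_1,f(\alpha_1),f^2(\alpha_1)$ become $0,1,\infty$. Spread the data out to a surface $S$ over $L_0$, fibered over a curve, with geometric generic fiber $B$. Consider the map
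\[
\kappa=(f,\alpha_2,\beta):S\longrightarrow\mathrm{Rat}_d\times(\PP^1)^2,
\]
where $\mathrm{Rat}_d$ is the space of rational maps of degree $d$. It is nonconstant on $B$ because $\alpha_1$ is active. If its image is a curve, then our data are pulled back from data on that curve, which are defined over $L_0$ and satisfy the same hypotheses. The induction hypothesis then applies. So we may assume, after shrinking $S$, that $\kappa$ has finite fibers.

The closures of the collision parameters give infinitely many irreducible curves $D\subset S$. On each of them, both $\alpha_i$ are iterated preimages of $\beta$. The restriction of $\beta$ to $D$ is active or preperiodic. Indeed, otherwise a conjugation would make $f$ and $\beta$ constant on $D$, hence also $\alpha_1$ and $\alpha_2$, and $\kappa$ would be constant on $D$. In either case $\beta$ is preperiodic at infinitely many points of $D$; in the active case, use Lemma~\ref{lem:hit} with $x=y=\beta$. Therefore $\alpha_1,\alpha_2,\beta$ are simultaneously preperiodic on a dense subset of $S$. By Theorem~\ref{thm:MM}(a) with $e=2$, the orbit of $(\alpha_1,\alpha_2,\beta)$ is not dense in $(\PP^1)^3$.

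Suppose that $\alpha_1$ and $\alpha_2$ are not related. Then some iterate of $(\alpha_1,\alpha_2,\beta)$ lies on an irreducible periodic surface $R(x_1,x_2,x_3)=0$ that dominates the first two coordinates. The coefficients of $R$, viewed as a polynomial in $x_3$, are coprime, and remain so at all but finitely many $\l\in B$. Take such a $\l\in C_f$, and let
\[
W=\{f_\l^{m_1}(x_1)=f_\l^{m_2}(x_2)=x_3\}\subset(\PP^1)^3.
\]
This curve is mapped into itself by $\Phi_\l$. On each of its components we have
\[
\deg x_3=d^{m_1}\deg x_1=d^{m_2}\deg x_2>0.
\]
If a component lies in $R_\l=0$, then on it $x_3$ is a root of the nonzero polynomial $R_\l(x_1,x_2,\cdot)$. This gives $\deg x_3\le\deg R\cdot(\deg x_1+\deg x_2)$, which is impossible for large $m_1,m_2$. So $W\cap\{R_\l=0\}$ is finite. It contains $\Phi^n(\alpha_1,\alpha_2,\beta)(\l)$ for all $n$ in an infinite arithmetic progression. Hence $\alpha_1(\l)$ and $\alpha_2(\l)$ are preperiodic. This holds for infinitely many $\l$, so Theorem~\ref{thm:MM}(a) with $e=1$ shows that $\alpha_1$ and $\alpha_2$ are related after all.
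\end{proof}

\section{Proof of the direct implication in Theorem~\ref{thm:main}}\label{sec:direct}

\subsection{The main proposition}
We allow $B$ to have any dimension, in order to use the same argument for Theorem~\ref{thm:higher}.

\begin{proposition}\label{prop:direct}
Let $\dim B=e\ge1$. Assume that $C_f$ is dense, that no $\alpha_i$ is preperiodic, and that the $\alpha_i$ fall into exactly $e$ classes of related points. If $f$ is non-exceptional, then \textup{(R1$_e$)} or \textup{(R2$_e$)} holds. If $f$ is exceptional and $e=1$, then \textup{(R1)} or \textup{(R3)} holds.
\end{proposition}

We keep these hypotheses until the end of Section~\ref{subsec:excdirect}.

\begin{lemma}\label{lem:prep}
If $\beta$ is preperiodic, then \textup{(R1$_e$)} holds.
\end{lemma}

\begin{proof}
It suffices to find a curve as in (R1) for each class and to take the product. So let $\alpha=(\alpha_i)$ be the tuple of points in one class, and let $Z,n,N$ be as in \eqref{eq:Z}. The set
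\[
\Sigma=\{z\in Z(\Kbar):f^s(z_i)=\beta\text{ for some $i$ and some }0\le s<N\}
\]
is finite. Its points are preperiodic, because $Z$ is periodic and its coordinate projections are finite. Shrink $B$ so that $\Sigma$ specializes onto the corresponding subset of each $Z_\l$.

Let $\l\in C_f$ have hitting times $m_i\ge n$, and let $q$ be maximal with $n+qN\le\min m_i$. Then $\Phi^{n+qN}(\alpha)(\l)=z(\l)$ for some $z\in\Sigma$, and for each $i$ we have $\beta(\l)=f^{j_i}(z_i)(\l)$ with $j_i\ge0$. There are only finitely many possibilities for $z$ and for the points $f^{j_i}(z_i)$. One of them occurs for a dense set of $\l$, and for it $\beta=f^{j_i}(z_i)$ for all $i$. The image of $Z$ under $\prod_if^{j_i}$ is then an irreducible periodic curve containing $(\beta,\dots,\beta)$ and $(f^{n+j_i}(\alpha_i))_i$.
\end{proof}

\begin{lemma}\label{lem:forced}
If \textup{(R1$_e$)} fails, then $\beta$ is not preperiodic and is related to some $\alpha_i$.
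\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prep}, $\beta$ is not preperiodic. If the orbits in each class had a common point, then a product of diagonals would satisfy (R1$_e$). So there are two related starting points with disjoint orbits, say $\alpha_1$ and $\alpha_2$. Take $Z,n,N$ as in \eqref{eq:Z} for this pair. Shrink $B$ so that each $Z_\l$ is irreducible, of the same bidegree as $Z$.

Let $\l\in C_f$ have hitting times $m_i\ge n$, and suppose that $\alpha_1(\l)$ is not preperiodic. The identity
\[
f_\l^{m_1-n}(x_1)=f_\l^{m_2-n}(x_2)
\]
holds at the infinitely many points $\Phi^{n+qN}(\alpha_1,\alpha_2)(\l)$ of $Z_\l$, so it holds on all of $Z_\l$. Comparing degrees shows that $m_1-m_2$ is determined by the bidegree of $Z$. Since $\Phi_\l^N$ maps $Z_\l$ onto itself, we can lower both exponents by multiples of $N$ until one of them is less than $N$. Thus $f^{n+s_1}(\alpha_1)(\l)=f^{n+s_2}(\alpha_2)(\l)$ for one of finitely many pairs $(s_1,s_2)$. As the two orbits are disjoint, this confines $\l$ to a proper closed subset of $B$.

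Consequently, on a dense subset of $C_f$ the point $\alpha_1(\l)$ is preperiodic, and hence so are $\beta(\l)$ and all $\alpha_i(\l)$. Apply Theorem~\ref{thm:MM}(a) to $\beta$ and one representative of each class. Since $e=1$ or $f$ is non-exceptional, two of these $e+1$ points are related. One of the two must be $\beta$.
\end{proof}

From now on we assume that $\beta$ is not preperiodic and is related to some $\alpha_i$.

\subsection{Non-exceptional maps: the stabilizer of the target}

\begin{lemma}\label{lem:cyclic}
Let $f$ be a non-exceptional polynomial, or a map that is not a generalized Latt\`es map. Then \textup{(R2$_e$)} holds with $\pi$ the identity.
\end{lemma}

\begin{proof}
Let $\gamma_1=\beta$, and let $\gamma_2,\dots,\gamma_e$ be starting points representing the other classes. For each $i$, let $j(i)$ be the index for which $\alpha_i$ is related to $\gamma_{j(i)}$. By Lemma~\ref{lem:star}, there are maps $\rho_i$ commuting with a single iterate $A=f^N$, and integers $n_i\ge1$, such that
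\[
\rho_i(\gamma_{j(i)})=f^{n_i}(\alpha_i).
\]
Let $G$ be the group of Lemma~\ref{lem:G}. Shrink $B$ so that the maps $X_j$ of Theorem~\ref{thm:Pak}(a) specialize well; then all of $\cC(A)$ does. The monoid $\cC(A)$ acts on the set of periodic points of $f_\l$, and $A$ acts bijectively. So $G$ acts on this set.

Let $A^{-s}X\ne1$ be an element of $G$ of degree $1$. The set $\{z:X(z)=A^s(z)\}$ is finite and is mapped into itself by $A$, so it does not contain $\beta$. There are only finitely many elements of degree $1$. After shrinking $B$, we may therefore assume that none of them, other than $1$, fixes a periodic $\beta(\l)$. Then, whenever $\beta(\l)$ is periodic, $\deg$ is injective on its stabilizer in $G$. By Lemma~\ref{lem:G}, this stabilizer is cyclic.

Fix one $\l\in C_f$ with hitting times $m_i>n_i$. There is an $i$ with $j(i)=1$, and for it the map $f^{m_i-n_i}\rho_i$ fixes $\beta(\l)$. This map has degree at least $2$ and has a common iterate with $f$. So $\beta(\l)$ is periodic under $f_\l$.

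Put $q_1=0$, let $q_j$ be the hitting time of $\gamma_j$ for $j\ge2$, and set $y_j=f^{q_j}(\gamma_j)$. Thus $y_1=\beta$, and $y_j(\l)=\beta(\l)$ for all $j$. Choose $s$ with $Ns\ge\max_jq_j$ and $A_\l^s(\beta(\l))=\beta(\l)$, and define
\[
\sigma_i=f^{m_i-n_i}\circ\rho_i\circ f^{Ns-q_{j(i)}}\in\cC(A).
\]
Over $\Kbar$ we have
\begin{equation}\label{eq:sigma}
\sigma_i(y_{j(i)})=A^s\bigl(f^{m_i}(\alpha_i)\bigr)\in O_f(\alpha_i).
\end{equation}
Specializing \eqref{eq:sigma} at $\l$ shows that $\sigma_i$ fixes $\beta(\l)$. Let $\sigma$ be the generator of the stabilizer with $\deg\sigma>1$. Since $\deg\sigma_i>1$, we have $\sigma_i=\sigma^{k_i}$ with $k_i\ge1$. Choose $p\ge0$ such that $g=A^p\sigma$ lies in $\cC(A)$. Then $g$ has a common iterate with $f$, and \eqref{eq:sigma} gives
\[
g^{k_i}(y_{j(i)})=A^{pk_i}\bigl(\sigma_i(y_{j(i)})\bigr)\in O_f(\alpha_i)\quad\text{for every }i.\qedhere
\]
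\end{proof}

For a general non-exceptional $f$, take $\pi$ and $\tilde f$ as in Theorem~\ref{thm:Pak}(b), and lifts as in Lemma~\ref{lem:lift}. Since $\pi$ is finite, the lifts are not preperiodic, and two of them are related exactly when their images are. So Lemma~\ref{lem:cyclic} applies to $\tilde f$, and yields a map $g$ with $g^k=\tilde f^l$. Then $\pi\circ g^k=f^l\circ\pi$, and (R2$_e$) holds for $f$.

\subsection{Exceptional maps}\label{subsec:excdirect}

\begin{lemma}\label{lem:exc}
If $f$ is exceptional and $e=1$, then \textup{(R3)} holds.
\end{lemma}

\begin{proof}
Let $\cO=\End(E)$ and $F=\cO\otimes\Q$, and choose lifts as in Lemma~\ref{lem:lift}. They are non-torsion and pairwise related. A $\delta$-periodic curve in $E^2$ is a torsion coset, so the lifts are $F$-proportional modulo torsion. Since $E(\Kbar)$ is divisible, we can write
\[
\tilde\beta=u_0Q,\qquad\tilde\alpha_i=v_iQ+\xi_i,
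\]
with $Q$ non-torsion, $u_0\ge1$ an integer, $v_i\in\cO$ nonzero, and $\xi_i$ torsion. Replacing the $\tilde\alpha_i$ by iterates, we may assume that each $\xi_i$ is periodic under $\delta$. Let the integer $M\ge1$ kill all $\xi_i$, and let $c=[\cO_F:\cO]$.

Choose a collision parameter $\l$ of the lifted points such that $6cMu_0Q(\l)\ne0$; this excludes only finitely many $\l$. Put $u_i=\delta^{m_i}v_i$. We may assume that the hitting times are so large that $u_i\ne u_0$. Then
\begin{equation}\label{eq:tors}
(u_0-u_i)Q(\l)=\delta^{m_i}\xi_i(\l)\quad\text{for all }i.
\end{equation}
Let $J\subseteq\cO$ be the ideal generated by the $u_0-u_i$. By \eqref{eq:tors}, $MJ$ kills $Q(\l)$. Hence $6cu_0\notin J$, and so $6u_0\notin J\cO_F$. This means that for some prime $\fl$ of $F$,
\[
\operatorname{ord}_\fl(u_i/u_0-1)>\operatorname{ord}_\fl(6)\quad\text{for all }i.
\]
The elements $w\in F^*$ with $\operatorname{ord}_\fl(w-1)>\operatorname{ord}_\fl(6)$ form a group. This group is torsion-free, because $F$ is $\Q$ or imaginary quadratic, so that $\zeta-1$ divides $6$ for every root of unity $\zeta\ne1$ in $F$. Thus the $u_i/u_0$ generate a torsion-free group.

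By \eqref{eq:tors}, $Q(\l)$ is torsion. In characteristic zero, specialization is bijective on torsion points. So there is a torsion point $x\in E(\Kbar)$ with $(u_0-u_i)x=\delta^{m_i}\xi_i$ for all $i$. Choose $n$ such that $\delta^nx$ is periodic and $\delta^n\xi_i=\xi_i$ for all $i$. Replacing $x$ by $\delta^nx$, we may assume that $x$ is periodic. Put $y=u_0x$ and $P=Q-x$. Then $y$ is periodic, $\tilde\beta=y+u_0P$, and
\[
\delta^{m_i}\tilde\alpha_i=u_iQ+(u_0-u_i)x=y+u_iP.\qedhere
\]
\end{proof}

This completes the proof of Proposition~\ref{prop:direct}.

\subsection{Conclusion of the proof}
Let $B$ be a curve and let $C_f$ be infinite. We first check (N). If $\alpha_i$ were preperiodic, then $C_f$ would be covered by finitely many of the finite sets $\{f^m(\alpha_i)=\beta\}$. If the backward orbit of $\beta$ were finite, then $\alpha_i(\l)$ would lie in its specialization for infinitely many $\l$; so $\alpha_i$ would lie in this backward orbit, and would be periodic. If neither $\alpha_i$ nor $\beta$ were active, we could make $f$, $\alpha_i$ and $\beta$ constant, and a single collision would contradict \eqref{eq:standing}. So (N) holds.

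If all $\alpha_i$ are active, then they are pairwise related by Proposition~\ref{prop:related}, and Proposition~\ref{prop:direct} gives (R1), (R2) or (R3).

It remains to treat the case in which some starting point, say $\alpha_1$, is not active. We argue as in \cite[Section~5.5]{GS26a}. We may assume that $f$ and $\alpha_1$ are constant. Choose a finitely generated field of definition for all the data, and let $\hhat$ be the canonical height of $f$ associated with a Moriwaki height on its algebraic closure \cite{Mor00}. By the Northcott property, $\hhat(\alpha_1)>0$. Suppose that some $\alpha_i$ is nonconstant. Then $\hhat(\beta(\l))\ll\hhat(\alpha_i(\l))+1$, while for $\l\in C_f$,
\[
d^{m_1}\hhat(\alpha_1)=\hhat(\beta(\l))=d^{m_i}\hhat(\alpha_i(\l)).
\]
For large $m_i$, the second equality bounds $\hhat(\beta(\l))$. The first then bounds $m_1$, which is a contradiction. So all $\alpha_i$ are constant. A single collision now shows that their orbits have a common point, and (R1) holds for the diagonal. This proves Theorem~\ref{thm:main}.

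\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Condition (i) gives (R1) for the curve parameterized by $(\rho_1,\dots,\rho_r)$, and (ii) gives (R2).

Conversely, let $C_f$ be infinite. Suppose that (R1) holds for a curve $Z$, and let $x_j$ be a coordinate of least degree on $Z$. By Theorem~\ref{thm:Pak}(c), on $Z$ we have $x_i=\rho_i(x_j)$ for polynomials $\rho_i$ commuting with an iterate of $f$. This gives (i).

If (R1) fails, the proof above and Lemma~\ref{lem:cyclic} give a rational map $g$ with the properties in (ii). It commutes with an iterate of $f$, so $g^{-1}(\infty)$ is a finite totally invariant set for that iterate. As $f$ is not conjugate to a power map, this set is $\{\infty\}$. So $g$ is a polynomial.
\end{proof}

\section{Proof of Theorem~\ref{thm:higher}}\label{sec:higher}

We use standard properties of bifurcation currents (see \cite[Section~1.3]{JX26}). They have continuous local potentials, so their wedge products give no mass to proper subvarieties. They satisfy $T_{f,\alpha}^2=0$ and $T_{f,f(\alpha)}=d\,T_{f,\alpha}$. If $\pi\circ\phi=f^l\circ\pi$, then $T_{f,\pi(x)}=\deg\pi\cdot T_{\phi,x}$. By \eqref{eq:nondeg} and \cite[Theorem~1.3]{JX26}, no two of $\alpha_1,\dots,\alpha_e$ are related.

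\subsection{The direct implication}
Condition \eqref{eq:nondeg} says that the graph of $(\alpha_1,\dots,\alpha_e)$ is non-degenerate. The height inequality of Yuan and Zhang \cite[Theorem~6.2.2]{YZ} then gives
\[
h_B(\l)\ll1+\sum_{j\le e}\hhat_\l(\alpha_j(\l))
\]
on a dense open set. Suppose that $C_f$ is dense. By Lemma~\ref{lem:small} and Theorem~\ref{thm:MM}(b), for each $i>e$ the orbit of $(\alpha_1,\dots,\alpha_e,\alpha_i)$ is not dense. So $\alpha_i$ is related to one of $\alpha_1,\dots,\alpha_e$. There are thus exactly $e$ classes, and Proposition~\ref{prop:direct} applies.

\subsection{The converse implication}
The next lemma replaces Lemma~\ref{lem:hit}.

\begin{lemma}\label{lem:hit2}
Let $\phi_1,\dots,\phi_e$ be families of rational maps of the same degree over $B$. Let $x_j,z_j$ be marked points such that $\mu=\bigwedge_jT_{\phi_j,x_j}\ne0$ and each $z_j$ has infinite backward orbit under $\phi_j$. Then the set of $\l$ with $z_j(\l)\in O_{\phi_{j,\l}}(x_j(\l))$ for all $j$ is dense.
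\end{lemma}

\begin{proof}
It suffices to find one such $\l$ in a given dense open set, which we may take to be $B$. Shrinking further, we may assume that $z_j(\l)$ has infinite backward orbit for all $\l$ and $j$.

By \cite[Theorems~1.6 and~1.7]{JX26}, the following holds for $\mu$-almost every $s\in B$. Each $x_j(s)$ lies in the Julia set of $\phi_{j,s}$. There are holomorphic maps $\tau_n:\mathbb D^e\to B$ from the unit polydisc, with $\tau_n(0)=s$ and converging to the constant $s$, and integers $m_{j,n}\to\infty$, such that the maps
\[
\Psi_n=\bigl(\phi_j^{m_{j,n}}(x_j)\bigr)_j\circ\tau_n:\mathbb D^e\longrightarrow(\PP^1)^e
\]
converge locally uniformly to a biholomorphism $\Psi$ onto an open set.

The point $\Psi(0)$ lies in the product of the Julia sets, and the backward orbit of $z_j(s)$ accumulates on the whole Julia set of $\phi_{j,s}$. So for suitable $q_j\ge1$, the system $\phi_{j,s}^{q_j}(\Psi(u)_j)=z_j(s)$, $1\le j\le e$, has a solution $u\in\mathbb D^e$. This solution is isolated. By Rouch\'e's theorem in several variables, for large $n$ the system
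\[
\phi_{j,\tau_n(u)}^{q_j}(\Psi_n(u)_j)=z_j(\tau_n(u)),\qquad1\le j\le e,
\]
also has a solution $u$. Take $\l=\tau_n(u)$.
\end{proof}

Suppose that (R1$_e$) holds for $Z=\Phi^N(Z)$ and a point $x\in Z\cap\prod O_f(\alpha_i)$. Since $\dim Z=e$, every $\alpha_i$ is related to one of $\alpha_1,\dots,\alpha_e$. The $\Phi^N$-orbit of $x$ has dense projection to the first $e$ coordinates, so it is dense in $Z$. The projection $Z_j$ of $Z$ to the coordinates in the class of $\alpha_j$ is therefore a curve, and $Z=Z_1\times\dots\times Z_e$.

As $f$ is not a Latt\`es map, each $Z_j$ has normalization $\PP^1$. Let $\phi_j$ be the lift of $\Phi^N$ to it, and let $x_j$ and $z_j$ be lifts of the projections of $x$ and of $(\beta,\dots,\beta)$. Then $T_{\phi_j,x_j}$ is a positive multiple of $T_{f,\alpha_j}$. The backward orbit of $z_j$ is infinite, as in the proof of Lemma~\ref{lem:hit}. So Lemma~\ref{lem:hit2} shows that $C_f$ is dense.

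Finally, suppose that (R2$_e$) holds. Each $T_{f,\alpha_i}$ is a positive multiple of some $T_{g,y_j}$, so \eqref{eq:nondeg} gives $\bigwedge_jT_{g,y_j}\ne0$. In particular $y_1$ is not preperiodic, and its backward orbit is infinite. Apply Lemma~\ref{lem:hit2} with $\phi_j=g^k$ and $z_j=y_1$ for all $j$, with $x_1=g(y_1)$, and with $x_j=y_j$ for $j\ge2$. For a dense set of $\l$, the point $y_1(\l)$ is periodic under $g_\l$ with period coprime to $k$, and every $y_j(\l)$ eventually lands in its cycle. Then $y_1(\l)$ lies in the $g_\l^k$-orbit of $g^n(y_j)(\l)$ for all $n$ and $j$. Applying $\pi$ gives $\l\in C_f$. This proves Theorem~\ref{thm:higher}.

\end{document}
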